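\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The rough solutions of the Einstein-Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The Wheeler-DeWitt equation was guessed from the Hamilton-Jacobi equation of general relativity, whose solutions are supposed to generate spacetimes. I prove that no real solution with $C^2$ momentum generates all the slices of a smooth, spatially closed, vacuum spacetime. Exact solutions exist nevertheless. On every closed three-manifold there are metrics near which the equation has real solutions of any finite order of differentiability, and no smooth one.
\end{abstract}

\maketitle

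\section{Introduction}

\noindent In 1962 Asher Peres condensed the dynamics of general relativity into equations for a single functional $S[q]$ of the metric of space \cite{Peres}. With a cosmological constant $\Lambda$, they demand that the momentum $p^{ab}=\delta S/\delta q_{ab}$ satisfy
\be
H\equiv\frac{p^{ab}p_{ab}-\frac12(p^a{}_a)^2}{\sqrt{\det q}}-\sqrt{\det q}\,(R-2\Lambda)=0
\label{HJ}
\ee
and
\be
D_a\,p^{ab}=0,
\label{diff}
\ee
where $R$ and $D_a$ are the Ricci scalar and the covariant derivative of $q$. Within a few years DeWitt and Wheeler had turned \eqref{HJ} into a wave equation, the ``WdW'' equation \cite{DeWitt,Wheeler} (for the history, see \cite{Blum}), and Gerlach had shown how to go back from $S$ to the ten Einstein equations \cite{Gerlach}.

Since then, the quantum equation has been regarded as problematic and its classical parent as safe. Rovelli's account \cite{Rovelli} is explicit on the role of the parent. One takes a family $S[q,q^0]$ of solutions, recovers from it each spacetime with all its spacelike slices, and reads the meaning of the WdW equation from this construction. The existence of the family is assumed. The same assumption underlies the derivation of time from the phase of a semiclassical state \cite{Banks,KieferSingh}.

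Do these solutions exist? Without symmetry, the standard method is a formal series in spatial gradients, whose convergence was left open \cite{PSS}. Marini, Maitra and Moncrief have constructed Hamilton-Jacobi functionals for scalar and Yang-Mills fields, but in Euclidean signature \cite{MMM}. The closest Lorentzian theorem is due to Bartnik and Fodor \cite{BF}, who solved the ``thin sandwich'' problem near nondegenerate data with $R<2\Lambda$. They noted that the ``thick sandwich'' problem, which would define $S[q,q^0]$, suffers from high frequency resonances in electromagnetism, but considered a restricted form of it plausible for gravity. I know of no earlier theorem proving or excluding a real solution of \eqref{HJ} and \eqref{diff} on an open set of three-metrics.

Here I prove a theorem of each kind. The first shows that the family assumed in \cite{Rovelli} does not exist, even with momenta only twice continuously differentiable, and that no smooth real solution exists near a metric having $R<2\Lambda$ at a single point. The second constructs exact real solutions of class $C^k$, for any finite $k$, on open sets of metrics. Both apply to all vacuum data of the Bartnik-Fodor type. For these the answer is sharp: every finite degree of smoothness is possible, and infinite smoothness is not.

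\section{From oscillators to geometries}

An oscillator of frequency $\lambda$ suggests what to expect. Its Hamilton-Jacobi equation is $\partial_tS+\frac12(\partial_yS)^2+\frac12\lambda^2y^2=0$. Along a trajectory, $a=\partial_y^2S$ obeys
\be
\dot a=-a^2-\lambda^2 .
\label{toy}
\ee
The angle $\arctan(a/\lambda)$ falls at the rate $\lambda$, so a caustic forms within a time $\pi/\lambda$. A field has arbitrarily high frequencies and should form caustics at once. (For the linear wave equation the difficulty is known, and has been handled by regularizing the action \cite{Dower}.) In gravity this is not yet an argument. The kinetic term in \eqref{HJ} has infinitely many negative directions, which push $a$ the other way.

The oscillator also has the solution
\be
S=-Et+\int^y\!\sqrt{2E-\lambda^2y^2}\,dy,
\ee
regular at all times as long as $y$ stays between the turning points. If $E$ decays as a power of $\lambda$, a small smooth field is between the turning points in all its modes. The price is a momentum with only finitely many derivatives. Again gravity needs more, since \eqref{HJ} is one nonlinear equation at each point of space.

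To state the results, let $\Sigma$ be a closed three-manifold and $U$ an open set, in the $C^\infty$ topology, of smooth Riemannian metrics on it. A dot denotes full contraction. A \emph{solution of class $C^k$} is a real functional on $U$ with
\be
dS[q]\,h=\int_\Sigma p[q]\cdot h,
\ee
such that $p[q]$ satisfies \eqref{HJ} and \eqref{diff}, and $(q,x)\mapsto p[q](x)$ is $C^k$. As usual on Fr\'echet spaces \cite{Hamilton}, this means that directional derivatives up to order $k$ exist and are jointly continuous in the point and the directions. The extrinsic curvature is
\be
K_{ab}=(G_q\,p)_{ab}=\frac{p_{ab}-\frac12q_{ab}\,p^c{}_c}{\sqrt{\det q}} .
\ee
I write $G(p,p)=p\cdot G_q\,p$ for the kinetic term, so that $\partial H/\partial p=2K$. A solution \emph{generates} a smooth spacetime around a slice if all spacelike embeddings of $\Sigma$ close to that slice have induced metric $q\in U$ and momentum $p[q]$. Finally, $O(t^\infty)$ means $O(t^n)$ for every $n$, uniformly on $\Sigma$.

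\medskip\noindent\textbf{Theorem 1.} \emph{Let $S$ be a solution of class $C^2$, and let the matrix $p^{ab}[q_0]$ be definite at some point. Then there is a smooth lapse $N\ge0$ for which no smooth curve in $U$ satisfies}
\be
\dot q=2N\,G_q\,p[q]+O(t^\infty),\qquad q(0)=q_0.
\label{flow}
\ee
\emph{Consequently $S$ is not of class $C^\infty$, and generates no smooth spacetime around a slice with metric $q_0$.}\medskip

The hypothesis is often automatic. Where $R<2\Lambda$, equation \eqref{HJ} gives $4p_1p_2>(p_1+p_2-p_3)^2$ for the eigenvalues of $p$ in any order, so $p$ is definite \cite{BF}. Hence \emph{the domain of a smooth solution contains only metrics with $R\ge2\Lambda$ everywhere.} In particular it is never the space of all metrics.

Suppose that $\Lambda\ge0$ and that $\Sigma$ admits no metric with $R>0$, as is the case for the torus and for hyperbolic manifolds \cite{GL}. Then \emph{there is no smooth solution on any nonempty open set.} For $\Lambda>0$ this is immediate. For $\Lambda=0$, a metric with $R\ge0$ and $R\not\equiv0$ is conformal to one with $R>0$, while $R\equiv0$ cannot hold on an open set of metrics.

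Also, any slice of any spacetime can be bent near a point, remaining spacelike, so as to add a large multiple of $q$ to $K$ at that point. This makes $p$ definite there. Thus, for any $\Sigma$ and $\Lambda$, \emph{no solution of class $C^2$ generates all the slices of a smooth spacetime.}

For the second theorem, call a smooth solution $(q_0,p_0)$ of the constraints \emph{nondegenerate} if its extrinsic curvature $K_0$ has a nonzero restriction to every tangent two-plane, and the equation
\be
NK_0+\mathcal L_Xq_0=0
\label{nondeg}
\ee
has only the solution $N=0$, $X=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $(q_0,p_0)$ be nondegenerate and $k\ge1$ an integer. There are solutions of class $C^k$ on a neighborhood $U$ of $q_0$. Their momenta $p[q_0]$ fill a nonempty relatively open subset of the $C^{k,1/2}$ momenta solving the constraints with $q_0$. This subset can be taken arbitrarily close to $p_0$.}\medskip

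The first nondegeneracy condition holds if $p_0$ is definite, because the trace of $K$ on the plane orthogonal to a unit covector $\xi$ is $-p^{ab}\xi_a\xi_b/\sqrt{\det q}$. The second is the condition of \cite{BF}.

Nondegenerate data with $R<2\Lambda$ exist for every $\Sigma$ and $\Lambda$. Indeed, $\Sigma$ carries a metric of negative Ricci curvature \cite{Lohkamp}, which by Bochner's identity has no conformal Killing field. Its conformal class contains a metric $q_0$ of constant negative $R$ \cite{Trudinger}. Scale it so that $R<2\Lambda$, and take $K_0=\sqrt{(2\Lambda-R)/6}\;q_0$. Near this $q_0$ there are solutions of every finite class, and none of class $C^\infty$.

Below, $\|\cdot\|$ is the $L^2$ norm, $\|\cdot\|_l$ the norm of the Sobolev space $H^l$, and $|\cdot|_l$ that of $C^l$, a H\"older space if $l$ is not an integer. The positive constants $c$ and $C$ may change from line to line.

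\section{Spacetime without a Hamilton-Jacobi function}

I begin with the last sentence of Theorem 1. If $S$ is smooth, $q\mapsto2NG_q\,p[q]$ is a smooth vector field on $U$. Equation \eqref{flow} then fixes the Taylor coefficients of $q(t)$ recursively, and Borel's lemma gives a smooth curve having them. If $S$ generates a spacetime, solve in the same manner $\partial_t\iota=Nn+O(t^\infty)$ for embeddings $\iota$ with unit normal $n$. Their induced metrics satisfy \eqref{flow}. In both cases \eqref{flow} can be solved for every $N$. It is therefore enough to find one $N$ for which it leads to a contradiction.

Take normal coordinates of $q_0$ on a small ball $O$ centered at the point where $p$ is definite. Fields supported in $O$ will be regarded as periodic on a cube containing it, with flat norms. Continuity of the derivatives of $p$, and compactness of $\Sigma$, give an integer $m\ge1$ such that
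\be
\|dp[q]\,h\|\le C\|h\|_m,\quad \|d^2p[q](h,h)\|\le C\|h\|_m^2
\label{m}
\ee
for all $q$ near $q_0$. Choose a smooth $0\le\chi_0\le1$ supported in $O$ and equal to one near the center, and set
\be
\chi=\chi_0^{16m},\qquad N=\chi^2 .
\ee
Assume that \eqref{flow} holds. Everything below is evaluated at $q(t)$, for small $t$.

\emph{The Riccati equation.} Let $\mathcal H(q,p)=\int NH$. For a smooth variation $h$ supported in $O$, put $u=dp[q]\,h$ and $z=\chi u$. Differentiate $\mathcal H(q,p[q])=0$ twice along $h$. The term containing $d^2p$ is $\int2NK\cdot d^2p(h,h)$. By \eqref{flow}, \eqref{m} and the symmetry of $d^3S$, we obtain
\begin{align}
d^3S(\dot q,h,h)={}&-2\!\int\! G(z,z)-\mathcal H_{qq}(h,h)\nonumber\\
&-2\mathcal H_{qp}(h,u)+O(t^\infty)\|h\|_m^2 .
\label{ric}
\end{align}
The kinetic term contains no derivatives, so
\be
|\mathcal H_{qp}(h,u)|\le C\|h\|\,\|z\|.
\label{mixed}
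\ee

\emph{The kinetic term.} Work first at the center of $O$ and at $t=0$. Let $\xi$ be a unit covector and $z$ a symmetric matrix with $z\xi=0$. Write $z=z^T+\frac12(\tr z)(1-\xi\otimes\xi)$. Then
\be
G(z,z)=|z^T|^2,\quad K\cdot z=K\cdot z^T-\tfrac12\,p(\xi,\xi)\tr z .
\ee
Since $p(\xi,\xi)\ne0$, the form $G(z,z)+(K\cdot z)^2$ is positive definite on these matrices. By compactness,
\be
G(z,z)+(K\cdot z)^2+C|z\xi|^2\ge c|z|^2
\ee
for all symmetric $z$ and all unit $\xi$. Apply this to the real and imaginary parts of each Fourier coefficient of a field $z$ supported in $O$. If $O$ and $t$ are small, the variation of $G$ and $K$ costs only a small fraction of $c\|z\|^2$. This fixes the size of $O$, and gives a G\aa rding inequality:
\begin{align}
\int G(z,z)\ge{}& c\|z\|^2-C\|K\cdot z\|^2\nonumber\\
&-C\|\partial_az^{ab}\|_{-1}^2-C\|z\|_{-1}^2 .
\label{gard}
\end{align}

The constraints control the negative terms. Differentiating \eqref{HJ} along $h$ gives
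\be
\|K\cdot z\|\le C\|r(h)\|+C\|h\|,
\label{linH}
\ee
where $r(h)=D^aD^bh_{ab}-D^2\tr_qh$. Differentiating \eqref{diff} gives $\partial_au^{ab}=-\Gamma^b_{ac}u^{ac}-\delta\Gamma^b_{ac}\,p^{ac}$, with $\delta\Gamma$ of first order in derivatives of $h$. Multiplication by a $C^1$ function is bounded on $H^{-1}$, so
\be
\|\partial_az^{ab}\|_{-1}+\|z\|_{-1}\le C\|h\|+C\sum_\phi\|\phi u\|_{-1},
\label{linD}
\ee
where $\phi$ runs over the four functions $\chi,\partial_1\chi,\partial_2\chi,\partial_3\chi$.

\emph{Fast and slow variations.} Let $\lambda$ be large, $\mu=\lambda^{1/8}$, and $0\le t\le\lambda^{-1/2}$. I test \eqref{ric} on many fast gravitons and comparatively few slow modes.

Given $\eta>0$, choose a ball $O'\subset\{\chi=1\}$ around the center, on which $|D_aD_bx^1|\le\eta$ for small $t$. Let $e(t,x)$ be a smooth symmetric tensor on $O$, traceless and of unit norm for $q(t)$, with $e^{a1}=0$. Dilate a fixed bump function to radius $\lambda^{-1/4}$ and normalize it in $L^2$. Place $d_+\ge c_\eta\lambda^{3/4}$ translates $b_i$ of it in $O'$, with disjoint supports. The fast variations are
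\be
b_i\,e\,\cos\lambda x^1 .
\ee
The slow variations are the products $\phi f$, where $f$ runs over an orthonormal basis of the real, symmetric matrix valued, trigonometric polynomials of frequency at most $\mu$. Their number is $d_-\le C\lambda^{3/8}$. They need not be linearly independent.

For $v=(v_+,v_-)\in\mathbb R^{d_+}\oplus\mathbb R^{d_-}$, let $h=h_++h_-$ be the corresponding linear combination. Then $\|h_+\|_l\le C_l\lambda^l|v_+|$ and $\|h_-\|_l\le C_l\mu^l|v_-|$. Define a finite symmetric matrix $a(t)$, of class $C^1$, by
\be
v^Ta\,v=d^2S[q(t)](h,h).
\ee
The components of $av$ are the integrals of $u$ against the test variations. From here to the end of the section, $c$ and $C$ do not depend on $\lambda$ or $\eta$.

The fast variations have disjoint supports inside $\{\chi=1\}$, so
\be
|(av)_+|\le C\|z\|.
\label{plus}
\ee
The vector $(av)_-$ lists the low Fourier coefficients of the fields $\phi u$. To bound the others, note that $|\partial\chi|\le C\chi^{1-1/(16m)}$. Separating the cases $\chi\ge\lambda^{-m}$ and $\chi<\lambda^{-m}$ gives $|\partial\chi|\le C\mu^{1/2}(\chi+\lambda^{-m})$. Since $\|u\|\le C\lambda^m|v|$ by \eqref{m},
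\be
\sum_\phi\|\phi u\|_{-1}\le C|(av)_-|+C\mu^{-1/2}(\|z\|+|v|).
\label{minus}
\ee

Next write $h_+=b\,e\cos\lambda x^1$, with $\|b\|_l\le C_l\lambda^{l/4}|v_+|$. Its trace vanishes, its divergence is $D_a(be^{ab})\cos\lambda x^1$, and
\begin{align}
r(h_+)={}&D_aD_b(be^{ab})\cos\lambda x^1\nonumber\\
&+\lambda\,b\,e^{ab}(D_aD_bx^1)\sin\lambda x^1 .
\end{align}
Together with $\|h_-\|_2\le C\mu^2|v|$, this gives
\be
\|r(h)\|\le C\eta\lambda|v_+|+o(\lambda)|v|.
\label{r}
\ee
On traceless variations supported where $N=1$, the second variation of $-\int\!\sqrt{\det q}\,R$ is
\be
\int\!\sqrt{\det q}\,\Big(\tfrac12|Dh|^2-|D^ah_{ab}|^2\Big)+O(\|h\|^2).
\ee
On general variations, $\mathcal H_{qq}$ is a bounded bilinear form on $H^1$. Therefore
\be
\mathcal H_{qq}(h,h)\ge c\lambda^2|v_+|^2-o(\lambda^2)|v|^2 .
\label{pot}
\ee

\emph{Counting caustics.} We have $v^T\dot a\,v=d^3S(\dot q,h,h)+2\int u\cdot\dot h$. Only $e$ depends on $t$ in $h$, so the last term is at most $C\|z\|\,|v|$. The remainder in \eqref{ric} is $o(1)|v|^2$, because $t\le\lambda^{-1/2}$. Inserting \eqref{mixed}, \eqref{gard}--\eqref{linD}, \eqref{minus}, \eqref{r} and \eqref{pot} into \eqref{ric}, we find for large $\lambda$
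\begin{align}
v^T\dot a\,v\le{}&-c\|z\|^2-(c-C\eta^2)\lambda^2|v_+|^2\nonumber\\
&+C|(av)_-|^2+o(\lambda^2)|v|^2 .
\end{align}
Fix $\eta$ small. By \eqref{plus}, for large $\lambda$ we obtain the matrix inequality
\be
\dot a\le aQa+\lambda^2Q,\qquad Q=\begin{pmatrix}-c\,1_{d_+}&0\\0&C\,1_{d_-}\end{pmatrix}.
\ee
This replaces \eqref{toy}. As in the definition of the Maslov index \cite{Arnold}, consider the total angle $\vartheta=\tr\arctan(a/\lambda)$. The matrix $(a^2+\lambda^2)^{-1}$ is positive and commutes with $a$, so
\be
\dot\vartheta=\lambda\tr\big[(a^2+\lambda^2)^{-1}\dot a\big]\le\lambda\tr Q=\lambda\,(Cd_--c\,d_+).
\ee
Since $d_-/d_+\to0$, the angle falls by at least $\frac12c\lambda^{1/2}d_+$ during our time interval. But its whole range has length $\pi(d_++d_-)$. For large $\lambda$ this is a contradiction, and Theorem 1 is proved.

\section{Ripples in the momentum}

Solving the constraints for each $q$ near $q_0$ is easy. The difficulty in Theorem 2 is to make the resulting $p[q]$ a gradient. The idea is that a momentum $w$ of very high frequency is almost a gradient already. Its integral against a smooth $h=q-q_0$ is tiny, so in differentiating $\int w\cdot h$ the dependence of $w$ on $h$ hardly matters.

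We must then be able to correct any error in \eqref{HJ}, however slowly varying, using only high frequencies. This is possible if the momentum carries ripples at arbitrarily small scales, against which the correction can beat. The use of ripples goes back to Nash \cite{Nash}. High frequency waves have been used to construct and glue individual solutions of the constraints in \cite{Touati,CR}.

\emph{Removing the momentum constraint.} Put $s=k+\frac12$. Use $q_0$ to identify tensors, their duals and densities. Let $\langle\,,\rangle$ be the $L^2$ pairing of $q_0$, extended bilinearly to complex fields, and let ${}^t$ denote the transpose. Write $q=q_0+h$ and $\ell_hX=\mathcal L_Xq$.

By \eqref{nondeg} there are no Killing fields. The elliptic operator $\ell_0^t\ell_0$ is therefore invertible from $C^{s+1}$ to $C^{s-1}$, and from $H^1$ to $H^{-1}$. For complex $h$ small in $C^{s+2}$, the operator
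\be
\Pi_h=1-\ell_0(\ell_h^t\ell_0)^{-1}\ell_h^t
\label{Pi}
\ee
and its transpose are then bounded on $C^s$ and on $L^2$, and holomorphic in $h$. We have $\ell_h^t\Pi_h=0$, so $\Pi_h\sigma$ satisfies \eqref{diff} for any symmetric tensor $\sigma$. What remains is the equation
\be
F(h,\sigma)\equiv\tfrac12H(q_0+h,\Pi_h\sigma)=0 .
\ee
The map $F$ is holomorphic, with bounded first and second derivatives, from a neighborhood of $(0,p_0)$ in $C^{s+2}\times C^s$ to $C^s$. With $K=G_q\Pi_h\sigma$, its derivative $L=\partial_\sigma F$ satisfies
\be
Lw=K\cdot\Pi_hw,\qquad L^tN=NK+\ell_hY,
\label{Lt}
\ee
where $Y=-(\ell_0^t\ell_h)^{-1}\ell_0^t(NK)$, so that $|Y|_{s+1}\le C|N|_s$.

Let $L_0$ be the value of $L$ at $(0,p_0)$. The principal symbol of the orthogonal projector $\Pi_0$ projects onto the matrices with $w\xi=0$. Hence $L_0L_0^t$ is a self-adjoint pseudodifferential operator of order zero, whose symbol is the squared norm of $K_0$ restricted to $\xi^\perp$. The two nondegeneracy conditions make it elliptic and injective. Thus
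\be
B=L_0^t(L_0L_0^t)^{-1}
\ee
is a pseudodifferential right inverse of $L_0$, of order zero. Both $B$ and $B^t$ are bounded on every $H^l$ and, since $s$ is not an integer, on $C^s$ \cite{Taylor}.

\emph{The ripples.} In a chart, call a tensor transverse if $W^{a1}=0$. For such a tensor and any function $f$,
\be
\ell_h^t\big(f(x^1)W\big)=f(x^1)\,\ell_h^tW .
\label{transv}
\ee
By nondegeneracy, near any point there is a smooth transverse $V$ with $K_0\cdot V=1$. The transverse traceless matrices at that point form a plane, so a nonzero one is orthogonal to $K_0$. Extend it to a transverse field $W'$, and form $W'-(K_0\cdot W')V$. This is orthogonal to $K_0$, and $G_0\equiv G_{q_0}$ is positive on it near the point.

Normalizing and cutting off, we get $J$ charts with fields $V_\alpha$ as above, and smooth real transverse fields $W_\alpha$ compactly supported in the charts, such that
\be
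K_0\cdot W_\alpha=0,\qquad\sum_{\alpha=1}^JG_0(W_\alpha,W_\alpha)=1 .
\label{W}
\ee
For small $\epsilon>0$, set $\lambda_0=1/\epsilon$ and $\lambda_{i+1}=\lambda_i^2$. Assign the charts cyclically to the indices $i\ge0$. Write $W_i$, $V_i$ and $\theta_i=\lambda_ix^1$ for the fields and the phase in the $i$-th chart, and define
\be
\omega=\sum_{i\ge0}\lambda_i^{-s}\,W_i\cos\theta_i .
\ee
The norm $|\omega|_s$ is bounded independently of $\epsilon$, because $\sum_i\lambda_i^{-1/2}\min(1,\lambda_i\delta)\le C\delta^{1/2}$ for all $\delta>0$. By \eqref{transv}, $|\ell_0^t\omega|_{s-1}\le C\sum_i\lambda_i^{-1}\le C\epsilon$, so $|\Pi_0\omega-\omega|_s\le C\epsilon$. Since $K_0\cdot\omega=0$, it follows that $F(0,p_0+\epsilon\Pi_0\omega)=O(\epsilon^2)$ in $C^s$.

By the implicit function theorem there is a real $f=O(\epsilon^2)$ for which
\be
p_*=p_0+\epsilon\Pi_0\omega+Bf
\ee
satisfies $F(0,p_*)=0$. It also satisfies $\Pi_0p_*=p_*$. Let $\Omega$ be the complex domain $|h|_{s+2}<\epsilon^2$, $|\sigma-p_*|_s<\epsilon^2$. Throughout $\Omega$ the ripples are visible:
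\be
K=K_0+\epsilon\,G_0\omega+O(\epsilon^2)\quad\text{in }C^s .
\label{K}
\ee

\noindent\textbf{Lemma.} \emph{Fix $\epsilon$ small enough. There is an exponent $A$ with the following property. For every large $\mu$, $L$ has a right inverse $I_\mu$ on $C^s$, holomorphic on $\Omega$ and real at real points, such that for every integer $m\ge0$}
\be
|I_\mu f|_s\le\mu^A|f|_s,\quad\|I_\mu f\|_{-m}\le C_m\,\mu^{A-m}|f|_s .
\label{I}
\ee

What matters is that $A$ does not depend on $m$. To prove the lemma, note that on $\Omega$ the operator $M=(LB)^{-1}$ and its transpose equal $1+O(\epsilon)$, both on $C^s$ and on $L^2$. Let $P$ be the spectral projector of $(1-D_0^2)^{1/2}$ onto eigenvalues at most $\mu$, where $D_0^2$ is the Laplacian of $q_0$. Functions in its range obey $|a|_l\le C_l\mu^{l+2}\|a\|$. Set $\beta=k+4$, and choose $J$ consecutive indices $i$ with
\be
\mu^{11\beta}\le\lambda_i\le\mu^{11\beta\,2^J}.
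\label{window}
\ee

Fix one of these indices and drop it from the notation. Mollify $K$ in the chart, at the length $\lambda^{-1/5}$, and call the result $\bar K$. The field
\be
\tilde W=W-\frac{\bar K\cdot W}{\bar K\cdot V}\,V
\ee
is transverse, orthogonal to $\bar K$, and holomorphic on $\Omega$. The standard estimates for mollifiers give
\begin{gather}
|K\cdot\tilde W|_0\le C\lambda^{-1/5},\quad|\tilde W-W|_0\le C(\epsilon+\lambda^{-1/5}),\nonumber\\
|\tilde W|_l\le C_l\,\lambda^{(l-s)/5}\quad(l\ge s).
\label{moll}
\end{gather}
For $a$ in the range of $P$, define
\be
Ta=\frac2\epsilon\sum_i\lambda_i^s\,a\,\tilde W_i\cos\theta_i ,
\ee
summing over the $J$ chosen indices. I claim that $\Theta=PMLT$ is close to the identity on this range.

Take $a,b$ in the range with unit $L^2$ norm, and put $N=M^tb$. Then $\|N-b\|\le C\epsilon$ and $|N|_s\le C\mu^\beta$. By \eqref{Lt},
\be
\langle b,\Theta a\rangle=\langle NK,Ta\rangle+\langle Y,\ell_h^tTa\rangle .
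\label{two}
\ee
In the second term, \eqref{transv} shows that no derivative falls on the cosine. The function $Y\cdot\ell_h^t(a\tilde W)$ has $C^{k+1}$ norm at most $C\mu^{2\beta}\lambda^{3/10}$. After $k+1$ integrations by parts in $x^1$, each index contributes at most $C\epsilon^{-1}\mu^{2\beta}\lambda^{-1/5}$.

For the first term, let $\tau$ be the translation by $\pi/\lambda$ along $x^1$, and put $\mathcal D=\lambda^s[(1-\tau)/2]^{k+1}$. Since $\tau$ reverses the sign of $\cos\theta$,
\be
\lambda^s\!\int f\cos\theta\,d^3x=\int(\mathcal Df)\cos\theta\,d^3x
\label{shift}
\ee
for compactly supported $f$. Moreover
\begin{gather}
|\mathcal Df|_0\le C|f|_s,\qquad|\mathcal Df|_0\le C\lambda^{-1/2}|f|_{k+1},\label{D1}\\
\mathcal D(fg)=f\,\mathcal Dg+g\,\mathcal Df+O\big(\lambda^{-1/2}|f|_s|g|_s\big).\label{D2}
\end{gather}
Equation \eqref{D2} follows from the Leibniz rule for differences. In each mixed term both factors are differenced at most $k$ times, which gives $\lambda^{s-k-1}=\lambda^{-1/2}$. Removing the translation from an undifferenced factor costs only $\lambda^{-1}$.

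The operator $\mathcal D$ picks a single ripple out of \eqref{K}. By \eqref{D1}, $K_0$ and the slower ripples contribute $O(\lambda^{-1/4})$, the faster ripples $O(\lambda^{-s})$, and the remainder $O(\epsilon^2)$. On the resonant ripple we use $\frac12(1-\tau)(g\cos\theta)=\frac12(g+\tau g)\cos\theta$. The result is
\be
\mathcal DK=\epsilon\,G_0W\cos\theta+O(\epsilon^2+\lambda^{-1/4}).
\ee
By \eqref{moll}, \eqref{D1} and \eqref{D2}, we then have pointwise
\begin{align}
\mathcal D(Na\,K\!\cdot\!\tilde W)={}&\epsilon Na\,\big[G_0(W,W)\cos\theta+O(\epsilon)\big]\nonumber\\
&+O(\mu^{2\beta}\lambda^{-1/5}),
\end{align}
and the same holds with the volume density included in $a$. Insert this in \eqref{shift} and use $2\cos^2\theta=1+\cos2\theta$. One integration by parts bounds the oscillating part by $C\mu^{2\beta}/\lambda$. The $O(\epsilon)$ term is multiplied only by $\int|Na|\le C$. Summing over the charts with \eqref{W}, and using \eqref{window}, we find
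\be
|\langle b,\Theta a\rangle-\langle b,a\rangle|\le C\epsilon+C\epsilon^{-1}\mu^{-\beta/5},
\ee
with $C$ independent of $\epsilon$ and $\mu$. Fix $\epsilon$ so that $C\epsilon\le\frac14$. For large $\mu$, $\Theta$ is invertible and $\|\Theta^{-1}\|\le2$.

Given $f\in C^s$, now set
\be
a=\Theta^{-1}PMf,\quad g=Mf-MLTa,
\ee
and $I_\mu f=Ta+Bg$. Then $LI_\mu f=f$, and $Pg=0$. By \eqref{window}, $|Ta|_s$ and $|g|_s$ are bounded by a fixed power of $\mu$ times $|f|_s$, which is the first estimate in \eqref{I}. For the second, $Pg=0$ gives $\|Bg\|_{-m}\le C_m\mu^{-m}\|g\|$. Integrating by parts $m$ times in $x^1$, with $\mu\le\lambda_i^{1/5}$, gives
\be
\|Ta\|_{-m}\le C_m\,\mu^2\sum_i\lambda_i^{s-4m/5}\,\|a\|,
\ee
which has the required form by \eqref{window}. Every step is holomorphic on $\Omega$ and preserves reality. The lemma is proved.

\section{Hamilton-Jacobi in superspace}

The functional is now built by a Newton iteration with increasing cutoffs, in the manner of Nash and Moser \cite{Hamilton}. Set $\gamma=6A+2$ and fix an integer $m$ with
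\be
m/3\ge3\gamma/2+s+5 .
\label{mbig}
\ee
Let $\nu_{j+1}=\nu_j^{3/2}$, with $\nu_0$ large. Define the Sobolev norms of symmetric tensors by powers of $(1-D_0^2)^{1/2}$, and let $P_j$ be its spectral projector onto eigenvalues at most $\nu_j$. Let $\mathcal B_j$ be the complex ball $\|h\|_m<\rho(1+2^{-j})$, where $\rho\le1$ is so small that $|h|_{s+2}<\epsilon^2$ on $\mathcal B_0$. The constants below do not depend on $j$, $\nu_0$ or $\rho$.

Take any real $p'$ that solves the constraints with $q_0$ and has $|p'-p_*|_s<\epsilon^2/4$. Start from $S_0(h)=\langle p',h\rangle$. Given $S_j$, let $\sigma_j(h)$ be its gradient for the pairing $\langle\,,\rangle$, and let $E_j(h)=F(h,\sigma_j(h))$ be the error. Define
\begin{align}
w_j(h)&=-I_{\nu_{j+1}}\big(P_jh,\sigma_j(P_jh)\big)\,E_j(P_jh),\label{w}\\
S_{j+1}(h)&=S_j(h)+\langle w_j(h),h\rangle .
\end{align}
The correction $w_j$ depends only on frequencies of $h$ below $\nu_j$, while it is concentrated at frequencies above $\nu_{j+1}$. The new gradient is
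\be
\sigma_{j+1}(h)=\sigma_j(h)+w_j(h)+Z_j(h)\,h,
\ee
where $Z_j(h)\,y$ is the element of the range of $P_j$ defined by $\langle Z_j(h)y,h'\rangle=\langle dw_j(h)h',y\rangle$.

I show by induction that $\sigma_j$ is holomorphic from $\mathcal B_j$ to $C^s$, stays within $\epsilon^2/2$ of $p_*$, and satisfies
\be
|E_j|_s\le\nu_j^{-\gamma}\quad\text{on }\mathcal B_j .
\label{ind}
\ee
Suppose this holds up to $j$. For $i\le j$, the lemma gives on $\mathcal B_i$
\be
|w_i|_s\le\nu_i^{3A/2-\gamma},\qquad\|w_i\|_{-m}\le C\nu_{i+1}^{-m}.
\label{wb}
\ee
Cauchy's estimate bounds the $H^{-m}$ norm of $Z_iy$ on $\mathcal B_{i+1}$ by $2^{i+1}\rho^{-1}\sup_{\mathcal B_i}|\langle w_i,y\rangle|$. Since $Z_iy$ is in the range of $P_i$, Sobolev embedding gives
\be
|Z_i\,y|_s\le C\,2^i\rho^{-1}\nu_i^{m+s+2}\,\sup_{\mathcal B_i}|\langle w_i,y\rangle| .
\label{Z}
\ee

Use this twice, for $h\in\mathcal B_{j+1}$. First take $i=j$ and $y=h$. By \eqref{wb},
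\be
|Z_j(h)\,h|_s\le C\,2^j\nu_j^{s+2-m/2}.
\label{e1}
\ee
Then take $i<j$ and $y=(1-P_j)h$, for which $\|y\|\le2\rho\,\nu_j^{-m}$. Both $w_i$ and $Z_i$ depend only on $P_ih$, so $\sigma_j(h)-\sigma_j(P_jh)=\sum_{i<j}Z_i(h)\,y$. With $\nu_i\le\nu_j^{2/3}$ we get
\be
|\sigma_j(h)-\sigma_j(P_jh)|_s\le C\,2^j\nu_j^{s+2-m/3}.
\label{e2}
\ee
Finally, $|h-P_jh|_{s+2}\le C\nu_j^{s+4-m}$.

For large $\nu_0$, the increments \eqref{wb} and \eqref{e1} sum to less than $\epsilon^2/4$, so all the points involved lie in $\Omega$. The last three bounds allow us to replace $(h,\sigma_{j+1}(h))$ by $(P_jh,\sigma_j(P_jh)+w_j(h))$ in $F$. At this second point, \eqref{w} is an exact Newton step and $F=O(|w_j|_s^2)$. Hence
\begin{align}
|E_{j+1}|_s&\le C\nu_j^{3A-2\gamma}+C\,2^j\nu_j^{s+4-m/3}\nonumber\\
&\le C\,2^j\nu_j^{-1}\,\nu_{j+1}^{-\gamma},
\end{align}
by the choice of $\gamma$ and by \eqref{mbig}. Choose $\nu_0$ so that $C2^j\le\nu_j$ for all $j$. This closes the induction. To start it, note that $E_0(0)=0$, so $|E_0|_s\le C\rho$ on $\mathcal B_0$, and choose $\rho$ with $C\rho\le\nu_0^{-\gamma}$. None of these choices depends on $p'$.

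On the ball $\|h\|_m<\rho$, the functionals $S_j$ converge uniformly, and so do their gradients in $C^s$. The limit $S_\infty$ is holomorphic and real for real $h$. Its gradient $\sigma$ satisfies
\be
F(h,\sigma(h))=0
\label{solved}
\ee
exactly. Also $\sigma(0)=p'$, because every $E_j(0)$ vanishes.

It remains to restore coordinate invariance, which can be done with Ebin's slice \cite{Ebin}. For smooth $q$ near $q_0$, seek a diffeomorphism $\psi$ near the identity such that the tensor $q$ is divergence free with respect to the metric $\psi^*q_0$. This is a quasilinear second order equation for $\psi$, given by a smooth map from $H^{l+1}\times H^l$ to $H^{l-1}$ for each $l\ge4$. Its derivative in $\psi$ at the identity and at $q_0$ is $\frac12\ell_0^t\ell_0$, which is elliptic and invertible.

The implicit function theorem at $l=4$ gives $\psi$ for $q$ in a neighborhood $U$ of $q_0$. Elliptic regularity makes $\psi$ smooth, and keeps the derivative invertible at every $l$. Hence $\psi$ depends smoothly on $q$ in the $C^\infty$ topology. We have obtained a smooth decomposition
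\be
q=\psi^*(q_0+h),\qquad\ell_0^th=0 .
\ee
Shrink $U$ so that $\|h\|_m<\rho$, and define $S[q]=S_\infty(h)$.

Any variation of $q$ has the form $\delta q=\psi^*(\delta h+\ell_hX)$, with $\ell_0^t\delta h=0$. By \eqref{Pi}, $\Pi_h\sigma-\sigma$ is orthogonal to $\delta h$, and $\Pi_h\sigma$ is orthogonal to $\ell_hX$. Thus
\be
\delta S=\langle\sigma,\delta h\rangle=\langle\Pi_h\sigma,\delta h+\ell_hX\rangle .
\ee
Regarding $\Pi_h\sigma$ as a tensor density, this says that
\be
p[q]=\psi^*\big(\Pi_h\,\sigma(h)\big).
\ee
This momentum satisfies \eqref{diff} by construction and \eqref{HJ} by \eqref{solved}. It is jointly $C^k$ in $(q,x)$, because $\Pi_h\sigma(h)$ is a smooth function of $q$ with values in $C^s$, and $\psi$ is smooth in $(q,x)$. At $q_0$ it equals $p'$, which is within $O(\epsilon)$ of $p_0$. Theorem 2 is proved.

\section{WdW and the classical limit}

The natural candidate for $S[q,q^0]$ is the action of the spacetime bounded by $q^0$ and $q$. Suppose there were smooth Lorentzian vacuum metrics on $[0,1]\times\Sigma$, depending smoothly on $q\in U$, and inducing $q^0$ and $q$ on the two boundaries. Their action, with the usual boundary term, would have variation $\int p\cdot\delta q$, and would be a smooth solution. By Theorem 1, no such family exists if some metric in $U$ has $R<2\Lambda$ at a point. The thick sandwich problem is therefore not smoothly solvable, even without asking for uniqueness, in the very region where the thin sandwich theorem \cite{BF} holds.

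For the WdW equation, consider any ordering and regularization in which the ansatz
\be
\Psi=e^{iS/\hbar}(\psi_0+\hbar\psi_1+\dots)
\ee
gives \eqref{HJ} and \eqref{diff} at leading order. On the same open sets, there is no such state with a smooth real phase. Theorem 2 supplies real phases of any finite smoothness. But where their momentum is definite and $k\ge2$, the flow \eqref{flow}, which should define semiclassical time \cite{Banks,KieferSingh}, does not exist for all lapses within the space of smooth metrics.

The results have limits. They concern pure gravity on a closed manifold, and they do not define the WdW operator. They also leave one case undecided: a smooth solution whose momentum is nowhere definite, on a set of metrics that all have $R\ge2\Lambda$. There the inequality \eqref{gard} is not available. Such a solution, if it exists, still cannot generate all the slices of a spacetime.

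Complex phases are not affected. Equation \eqref{toy} has the stationary solution $a=i\lambda$, the ground state of the oscillator, which never meets a caustic. This is how quantum cosmology proceeds in practice \cite{HH}, with a real phase for a few homogeneous variables and a vacuum for the short gravitons. Theorem 1 shows that the short gravitons cannot instead be absorbed into a single smooth real phase.

\end{document}
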